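\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\cov}{\mathsf{N}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\e}{\varepsilon}
\newcommand{\cube}[1]{\{-1,1\}^{#1}}

\title{The distortion of the Hamming cube in low-dimensional normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal lower bound for the bi-Lipschitz distortion of the Hamming cube in a normed space $X$ of given dimension and Rademacher type constant. If $d=\min\{n,\dim(X)\}$, then
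$$\cc_X\big(\cube n\big)\gtrsim\sup_{p\in[1,2]}\frac{d^{1-1/p}}{\T_p(X)}\cdot\frac{2^{n/d}}{\sqrt{n/d}\,\min\{d,\log(2n/d)\}},$$
and this is sharp up to a universal factor for all values of the parameters. It improves estimates of Oleszkiewicz (1996) and Eskenazis (2023), in which the last fraction is replaced by $n/d$. The matching embeddings are built from Hamming codes and random partitions. We also compute the distortion in every individual space $X$ in terms of volume ratios, up to universal factors when $\dim(X)$ is at most a small multiple of $n/\log n$, and up to logarithmic factors when $\dim(X)\le n$.
\end{abstract}

\maketitle

\section{Introduction}

We equip $\cube n$ with the Hamming metric $\rho(x,y)=\#\{i:x(i)\neq y(i)\}$ and ask how much this metric must be distorted in a normed space of prescribed dimension. All normed spaces are real and nonzero, $B_X$ is the unit ball of $X$, and $\log$ is the logarithm in base $2$. The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ are universal.

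\subsection{Dimension and Rademacher type}

The distortion $\cc_X(\cube n)$ is the infimum of those $D$ for which some $f:\cube n\to X$ satisfies
\begin{equation}\label{eq:bilip}
\forall\ x,y\in\cube n,\qquad \rho(x,y)\le\|f(x)-f(y)\|_X\le D\rho(x,y).
\end{equation}
A map which obeys the left inequality is called \emph{noncontracting}. For $p\in[1,2]$, the Rademacher type constant $\T_p(X)$ is the least $T$ such that $\E\|\sum_i\delta_iv_i\|_X^p\le T^p\sum_i\|v_i\|_X^p$ for all finite sequences $(v_i)$ in $X$, where the $\delta_i$ are independent uniform signs.

Enflo \cite{Enf69} obtained the lower bound $n^{1-1/p}$ for the distortion of the cube in $L_p$. Ivanisvili, van Handel and Volberg \cite{IVV20} extended it to all normed spaces in the form $\cc_X(\cube n)\gtrsim n^{1-1/p}/\T_p(X)$, and the optimal constant in the inequality behind their result was recently found in \cite{Are26,FL26}. Using the Borsuk--Ulam theorem, Oleszkiewicz \cite{Ole96} showed that more is true for uniformly smooth targets of dimension less than $n$. Eskenazis \cite{Esk23} then replaced smoothness by type and proved that
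\begin{equation}\label{eq:esk}
\cc_X\big(\cube n\big)\gtrsim\sup_{p\in[1,2]}\frac{d^{1-1/p}}{\T_p(X)}\cdot\frac nd,\qquad d=\min\{n,\dim(X)\}.
\end{equation}
We know of no later improvement of the order of \eqref{eq:esk}. It cannot always be sharp, since the folklore comparison of volumes gives $\cc_X(\cube n)\geq(2^{n/\dim(X)}-1)/(2n)$. Our main result identifies the correct order. For $1\le d\le n$, put
\begin{equation}\label{eq:Phi}
r(n,d)=\max\Big\{1,\frac{d}{\log(2n/d)}\Big\},\qquad
\Phi(n,d)=\frac{2^{n/d}\,r(n,d)}{\sqrt{nd}}=\frac{2^{n/d}}{\sqrt{n/d}\,\min\{d,\log(2n/d)\}}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n,N\in\N$ and $d=\min\{n,N\}$. Every $N$-dimensional normed space $X$ satisfies
\begin{equation}\label{eq:main}
\cc_X\big(\cube n\big)\gtrsim\sup_{p\in[1,2]}\frac{d^{1-1/p}}{\T_p(X)}\,\Phi(n,d).
\end{equation}
This is optimal in all parameters: for every $p\in[1,2]$ and $T\geq1$,
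\begin{equation}\label{eq:opt}
\inf\big\{\cc_X\big(\cube n\big):\ \dim(X)=N,\ \T_p(X)\le T\big\}\asymp\max\Big\{1,\frac{d^{1-1/p}}{T}\Big\}\,\Phi(n,d).
\end{equation}
\end{theorem}

Thus \eqref{eq:main} improves \eqref{eq:esk} by a factor which is exponential in $n/d$. For the classical spaces we get the following complete answer.

\begin{corollary}\label{cor:lq}
If $1\le d\le n$ and $q\in[1,\infty]$, then $\cc_{\ell_q^d}(\cube n)\asymp d^{1-1/\min\{q,2\}}\,\Phi(n,d)$.
\end{corollary}

\subsubsection*{About the proof}
The arguments of \cite{Ole96,Esk23} compare edges with antipodal pairs, and it is noted in \cite[Section~6]{Esk23} that these pairs cannot yield more than \eqref{eq:esk}. The decisive pairs turn out to be those at distance about $r(n,d)$. Our lower bound is short and uses no topology. The Poincar\'e inequality of \cite{IVV20} places most of the image of the cube in a small ball, which must have room for a code of that minimal distance.

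Most of the work goes into showing that this loses nothing, not even the logarithm. We prove that the cube admits a noncontracting map into \emph{any} bounded set whose volume exceeds the packing bound by a factor $C^d$ (Proposition~\ref{prop:fit}). This map is applied to about half of the coordinates. The other half selects a translate of its image in a way that keeps all edges short.

\subsection{The distortion in a given space}

For a $d$-dimensional normed space $X$, consider its volume ratio with respect to the cross-polytope,
\begin{equation}\label{eq:v}
\vv(X)=\min_{v_1,\ldots,v_d\in B_X}\Big(\frac{\vol(B_X)}{\vol(\mathrm{conv}\{\pm v_1,\ldots,\pm v_d\})}\Big)^{1/d}.
\end{equation}
For instance, $\vv(\ell_1^d)=1$ and $\vv(\ell_2^d)\asymp\sqrt d$. In low dimensions this number determines the distortion.

\begin{theorem}\label{thm:every}
If $X$ is a normed space of dimension $d\le n$ and $n\geq4d\log d$, then
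$$\cc_X\big(\cube n\big)\asymp\vv(X)\,\Phi(n,d).$$
\end{theorem}

The threshold $d\log d$ has the right order (see Section~\ref{sec:disc}), because below it one may do better by using only a subspace of $X$. Up to logarithmic factors, this is the only possible gain.

\begin{theorem}\label{thm:window}
Let $X$ be a normed space with $\dim(X)\le n$, and let $\Psi_n(X)$ be the infimum of $\vv(Y)\Phi(n,\dim(Y))$ over all nonzero subspaces $Y\subseteq X$. Then
$$\frac{\Psi_n(X)}{\log^4(2n)}\lesssim\cc_X\big(\cube n\big)\lesssim\log^3(2n)\,\Psi_n(X).$$
\end{theorem}

\section{Preliminaries}

\subsection{The cube}

\subsubsection*{Poincar\'e inequalities}
Expectations of functions on the cube refer to the uniform measure. We write $\partial_if(x)=\frac12(f(x)-f(x^{\oplus i}))$, where $x^{\oplus i}$ is $x$ with its $i$-th coordinate flipped. Scalar functions satisfy $\mathrm{Var}(f)\le\sum_i\E(\partial_if)^2$. By \cite{IVV20} (see also \cite[Section~3]{Esk23} and \cite[Theorem~1.1]{Are26}), every $f:\cube n\to X$ satisfies, for $p\in[1,2]$,
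\begin{equation}\label{eq:ivv}
\big(\E\|f-\E f\|_X^p\big)^{1/p}\lesssim\T_p(X)\Big(\sum_{i=1}^n\E\|\partial_if\|_X^p\Big)^{1/p}.
\end{equation}

\subsubsection*{Separated sets}
A set is \emph{$s$-separated} if the distances between its distinct points exceed $s$. We shall use the Gilbert--Varshamov bound in the following form.

\begin{lemma}\label{lem:code}
Let $A\subseteq\cube n$ with $|A|\geq\frac342^n$ and let $s>0$. Then $A$ has an $s$-separated subset $\mathscr N$ with $|\mathscr N|\geq\frac342^n/V(s)$, where $V(s)=\sum_{0\le i\le s}\binom ni$. If $d\le n$ and $s=r(n,d)/32$, then $|\mathscr N|^{1/d}\geq\frac58\,2^{n/d}$.
\end{lemma}

\begin{proof}
Take a maximal $s$-separated subset of $A$. The balls of radius $s$ around its points cover $A$, which proves the first claim. Now let $s=r(n,d)/32$. If $s<1$, then $V(s)=1$. Otherwise $s=d/(32L)$ with $L=\log(2n/d)\geq1$, and
$$\log V(s)\le s\log\frac{en}{s}=\frac{d}{32L}\Big(5+\log\frac e2+\log L+L\Big)\le\frac{7d}{32}.$$
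In both cases $|\mathscr N|^{1/d}\geq\frac34\,2^{n/d-1/4}\geq\frac58\,2^{n/d}$.
\end{proof}

\subsection{Normed spaces}
Let $X$ be a normed space of dimension $d$.

\subsubsection*{Packing and covering}
An $s$-separated subset $W$ of a compact set $K\subseteq X$ satisfies
\begin{equation}\label{eq:pack}
|W|\,(s/2)^d\,\vol(B_X)\le\vol\big(K+\tfrac s2B_X\big).
\end{equation}
Let $\cov(K,L)$ be the least number of translates of $L$ which cover $K$. Pisier's theorem on regular $M$-ellipsoids \cite[Chapter~7]{Pis89} gives a universal constant $C_0$ and a centered ellipsoid $\mathscr M\subseteq X$ with
\begin{equation}\label{eq:pisier}
\forall\ t\geq1,\qquad\max\big\{\cov(B_X,t\mathscr M),\cov(\mathscr M,tB_X)\big\}\le2^{C_0d/t}.
\end{equation}

\subsubsection*{Type with few vectors}
Tomczak-Jaegermann \cite{TJ79} proved that $\T_2(X)$ is attained, up to a universal factor, on sequences of $d$ vectors. The inequalities of Kahane and H\"older therefore give
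\begin{equation}\label{eq:tj}
\forall\ p\in[1,2],\qquad\T_2(X)\lesssim d^{1/p-1/2}\,\T_p(X).
\end{equation}

\subsubsection*{Extremal bases}
We call a minimizer $v_1,\ldots,v_d$ in \eqref{eq:v} an \emph{extremal basis}. It maximizes $|\det|$ over $B_X^d$, so by the definition of $\vv(X)$ and Cramer's rule,
\begin{equation}\label{eq:basis}
|\det(v_1,\ldots,v_d)|=\frac{d!\,\vol(B_X)}{(2\vv(X))^d}\qquad\text{and}\qquad\max_i|t_i|\le\Big\|\sum_{i=1}^dt_iv_i\Big\|_X\le\sum_{i=1}^d|t_i|
\end{equation}
for all $t\in\R^d$. In particular, $1\le\vv(X)\le d$.

\section{Proof of Theorem \ref{thm:main}}

\subsection{The lower bound}

\begin{proof}[Proof of \eqref{eq:main}]
Let $f$ satisfy \eqref{eq:bilip}. Comparing $f(x)$ with $f(-x)$ and using \eqref{eq:ivv} gives $n\lesssim\T_p(X)n^{1/p}D$. This settles the case $N\geq n$, as $\Phi(n,n)=2$.

Suppose that $N=d<n$. By \eqref{eq:ivv} with $p=2$ and Markov's inequality, $f$ maps at least three quarters of the cube into a ball of radius $R\lesssim\T_2(X)D\sqrt n$. For $s=r(n,d)/32$, Lemma~\ref{lem:code} and \eqref{eq:pack} yield $\frac582^{n/d}\le1+2R/s$. Since $2^{n/d}\geq2$, this means that $R\geq2^{n/d}s/16$. Hence
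$$D\gtrsim\frac{2^{n/d}\,r(n,d)}{\T_2(X)\sqrt n}=\frac{\sqrt d}{\T_2(X)}\,\Phi(n,d)\stackrel{\eqref{eq:tj}}{\gtrsim}\frac{d^{1-1/p}}{\T_p(X)}\,\Phi(n,d).\qedhere$$
\end{proof}

\subsection{Fitting the cube into a set of given volume}

\begin{proposition}\label{prop:fit}
There is a universal constant $C$ with the following property. If $\dim(X)=d\le n$ and $\Omega\subseteq X$ is a bounded Borel set with $\vol(\Omega)\geq(Cr(n,d))^d\,2^n\,\vol(B_X)$, then there is a noncontracting map $g:\cube n\to\Omega$.
\end{proposition}

The map $g$ will factor through the integers. We first number the vertices so that vertices with close numbers are close in the cube. The logarithmic gain arises here.

\begin{lemma}\label{lem:number}
If $d\le n$, there is a map $\phi:\cube n\to\{1,\ldots,2^{n+2}\}$ such that
$$\forall\ x,y\in\cube n,\qquad\rho(x,y)\lesssim r(n,d)\,|\phi(x)-\phi(y)|^{1/(2d)}.$$
\end{lemma}

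\begin{proof}
Let $b=\lfloor\log(1+n/d)\rfloor\geq1$ and $\kappa=\lceil d/b\rceil\lesssim r(n,d)$. Identify the cube with $\mathbb F_2^n$ and select $d$ disjoint blocks of $2^b-1$ coordinates. The Hamming code is a linear subspace of $\mathbb F_2^{2^b-1}$ of codimension $b$ such that every word is uniquely the sum of a codeword and one of the $2^b$ error vectors of weight at most one. In each block, fix $b$ check positions such that a codeword is determined by its entries outside them.

Let $c(x)$ be obtained from $x$ by replacing each block with its codeword, so that $\rho(x,c(x))\le d$. Define $\omega(x)\in\{0,1\}^n$ as follows. Its first $db$ bits record the error vectors of the blocks in order, using $b$ bits for each. Its other $n-db$ bits are the entries of $c(x)$ outside the check positions. The map $\omega$ is injective.

Fix $x\neq y$, let $t$ be the last index at which $\omega(x)$ and $\omega(y)$ differ, and put $\tau=\lceil t/d\rceil$. If $t\le db$, then $c(x)=c(y)$ and the error vectors differ in at most $\lceil t/b\rceil$ blocks. Thus $\rho(x,y)\le2\lceil t/b\rceil\le2\kappa\tau$. If $t>db$, then $c(x)$ and $c(y)$ differ in at most $db$ check positions and at most $t-db$ other positions. Since now $\tau>b$, we get $\rho(x,y)\le t+2d\le3\tau d\le3\kappa\tau^2$. In both cases,
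\begin{equation}\label{eq:ultra}
\rho(x,y)\le3\kappa\tau^2\lesssim\kappa\,2^{t/(4d)}.
\end{equation}

Define integers $a_j=a_1+\cdots+a_{j-1}+\lceil2^{j/2}\rceil$ and set $\phi(x)=1+\sum_{j=1}^na_j\omega_j(x)$. The range of $\phi$ is as claimed, because $\sum_{j\le n}a_j=\sum_{j\le n}2^{n-j}\lceil2^{j/2}\rceil<2^{n+2}$. For $x,y,t$ as above we have $|\phi(x)-\phi(y)|\geq a_t-\sum_{j<t}a_j\geq2^{t/2}$, and \eqref{eq:ultra} finishes the proof.
\end{proof}

Next we number many points of $\Omega$ so that points with distant numbers are far apart. We use random ball partitions \cite{CCGGP98,CKR05} and, following Mendel and Naor \cite{MN07}, retain the points which are padded at every scale. The idea of ordering such a set to obtain a H\"older map into the line appears in \cite{KMZ14}.

\begin{lemma}\label{lem:points}
There is a universal constant $c>0$ such that every bounded Borel subset $\Omega$ of a $d$-dimensional normed space $X$ contains points $z_1,\ldots,z_M$ with $M\geq c^d\vol(\Omega)/\vol(B_X)$ and
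$$\forall\ i,j\in\{1,\ldots,M\},\qquad\|z_i-z_j\|_X\geq\tfrac14|i-j|^{1/(2d)}.$$
\end{lemma}

\begin{proof}
Let $W$ be a maximal $1$-separated subset of $\Omega$. Then $|W|\geq\vol(\Omega)/\vol(B_X)$. Choose $S\in\N$ with $2^S\geq\mathrm{diam}(W)$. Independently for each $s\in\{1,\ldots,S\}$, sample an infinite sequence of independent uniform points from a ball which contains $W+2\cdot4^SB_X$. For $z\in W$, let $\lambda_s(z)$ be the index of the first point of the $s$-th sequence that lies in $z+4^sB_X$.

Call $z$ \emph{$s$-padded} if the first point of this sequence that lies in $z+(4^s+2^s)B_X$ belongs to $z+(4^s-2^s)B_X$. In that case $\lambda_s(z')=\lambda_s(z)$ for all $z'\in W$ with $\|z'-z\|_X\le2^s$. The probability that $z$ is $s$-padded equals $\big(\frac{2^s-1}{2^s+1}\big)^d$. Put $c=\prod_{s\geq1}\frac{2^s-1}{2^s+1}>0$. By independence, there is an outcome in which $M\geq c^d|W|$ points are $s$-padded for all $s$. List them as $z_1,\ldots,z_M$ in the lexicographic order of $(\lambda_S(z),\ldots,\lambda_1(z))$, breaking ties arbitrarily.

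Let $i<j$ and choose $s\in\{1,\ldots,S\}$ with $2^{s-1}<\|z_i-z_j\|_X\le2^s$. The labels $\lambda_S,\ldots,\lambda_s$ agree at $z_i$ and $z_j$, and hence at all of $z_i,z_{i+1},\ldots,z_j$. These points therefore lie in one ball of radius $4^s$. By \eqref{eq:pack}, we get $j-i\le(1+2\cdot4^s)^d\le(12\|z_i-z_j\|_X^2)^d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fit}]
Let $C'$ be the implicit constant of Lemma~\ref{lem:number}, let $t=4C'r(n,d)$ and take $C=16C'/c$. Applied to $t^{-1}\Omega$, Lemma~\ref{lem:points} produces at least $4^d2^n\geq2^{n+2}$ points $z_i$. The map $g(x)=tz_{\phi(x)}$ is noncontracting and takes values in $\Omega$.
\end{proof}

\subsection{The embeddings}

\begin{proposition}\label{prop:upper}
If $\dim(X)=d\le n$ and $n\geq4d\log d$, then $\cc_X(\cube n)\lesssim\vv(X)\Phi(n,d)$.
\end{proposition}

\begin{proof}
Write $m=n/d$, so that $d\le2^{m/4}$. If $m<2$, then $n=d=1$ and there is nothing to prove. Otherwise let $h=\lfloor m/2\rfloor\geq m/4$ and $n_1=n-dh\geq n/2\geq d$. Note that $r(n_1,d)\le2r(n,d)$. Fix an extremal basis $v_1,\ldots,v_d$ and, for a large universal constant $C_1$, put
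$$L=C_1\vv(X)\,\frac{r(n,d)}{d}\,2^{n_1/d},\qquad\Omega=\Big\{\sum_{i=1}^dt_iv_i:\ t\in[0,L]^d\Big\}.$$
By \eqref{eq:basis}, we have $\vol(\Omega)\geq\big(\frac{Ld}{2e\vv(X)}\big)^d\vol(B_X)$. If $C_1$ is large enough, Proposition~\ref{prop:fit} thus gives a noncontracting map $g:\cube{n_1}\to\Omega$, and moreover
$$L\geq\frac{C_12^{m/2}}{\log(2m)}\geq d\cdot\frac{C_12^{m/4}}{\log(2m)}\geq dm=n.$$

As in Harper's solution of the bandwidth problem \cite{Har66}, let $\psi:\cube h\to\{1,\ldots,2^h\}$ be a bijection which lists the vertices by increasing number of positive coordinates. Adjacent vertices lie in consecutive levels, so their numbers differ by at most $2\binom{h}{\lfloor h/2\rfloor}\le2^{h+1}/\sqrt h$. On $\cube n=\cube{n_1}\times(\cube h)^d$, define
$$f(x,y_1,\ldots,y_d)=g(x)+2L\sum_{i=1}^d\psi(y_i)v_i.$$

If two vertices differ in some $y_i$, then the $v_i$-coordinates of their images differ by at least $L$. By \eqref{eq:basis}, the images are then at distance at least $L\geq n$. The remaining pairs are handled by $g$, so $f$ is noncontracting. An edge in the variable $x$ is stretched to length at most $\mathrm{diam}(\Omega)\le dL$, and any other edge to length at most $2^{h+2}L/\sqrt h$. Since $d\le2^{m/4}\lesssim2^h/\sqrt h$, the Lipschitz constant of $f$ is at most a constant multiple of $2^hL/\sqrt m=C_1\vv(X)\Phi(n,d)$.
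\end{proof}

\begin{proof}[Proof of \eqref{eq:opt}]
The lower bound follows from \eqref{eq:main} and $\T_1(X)=1$. For the upper bound, we first show that
\begin{equation}\label{eq:l1}
\forall\ d\le n,\qquad\cc_{\ell_1^d}\big(\cube n\big)\lesssim\Phi(n,d).
\end{equation}
Rounding $n$ up to a multiple of $d$ changes $\Phi(n,d)$ by a bounded factor, so assume that $n=md$ with $m\in\N$. Let $k=\lfloor2^{m/4}\rfloor$. If $d\le k$, then Proposition~\ref{prop:upper} applies. Otherwise, split $d$ into $\lceil d/k\rceil$ integers $d_i$ which are as equal as possible, so that $k/2\le d_i\le k$. Then $d_i\gtrsim\log(2m)$, and Proposition~\ref{prop:upper} embeds $\cube{md_i}$ into $\ell_1^{d_i}$ with distortion at most a constant multiple of
$$\Phi(md_i,d_i)\lesssim\frac{2^m}{\sqrt m\log(2m)}\le\Phi(n,d).$$
The $\ell_1$-sum of these embeddings proves \eqref{eq:l1}.

We may assume that $T\le d^{1-1/p}$. Choose $q\in[1,p]$ with $d^{1/q-1/p}=T$ and let $X=\ell_q^d\oplus_p\ell_p^{N-d}$. Since $\|\cdot\|_p\le\|\cdot\|_X\le T\|\cdot\|_p$ and $\T_p(\ell_p^N)=1$, we have $\T_p(X)\le T$. The identity $\ell_1^d\to\ell_q^d$ has distortion $d^{1-1/q}=d^{1-1/p}/T$, so \eqref{eq:l1} completes the proof.
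\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lq}]
For $q\le2$, combine \eqref{eq:main} and \eqref{eq:l1}. Let $q>2$. The real discrete Fourier basis gives an orthogonal $d\times d$ matrix $U$ whose entries are at most $\sqrt{2/d}$ in absolute value. It satisfies $d^{1/q-1}\|a\|_1\le\|Ua\|_q\le\sqrt2\,d^{1/q-1/2}\|a\|_1$, so the upper bound follows from \eqref{eq:l1}.

Conversely, let $f:\cube n\to\ell_q^d$ satisfy \eqref{eq:bilip}. Put $s=r(n,d)/32$, $\beta=2D\sqrt n/s$ and $g=2d^{1/q}(f-\E f)/s$. The scalar Poincar\'e inequality gives $\E\|g\|_2^2\le\beta^2d/4$. Hence $\|g\|_1\le\beta d$ on at least three quarters of the cube. The set $\mathscr N$ which Lemma~\ref{lem:code} extracts from there is mapped by $g$ to a $2$-separated subset of $\ell_\infty^d$. Rounding all coordinates towards zero gives $|\mathscr N|$ distinct points $u\in\Z^d$ with $\|u\|_1\le\beta d$. For $t\in(0,1)$, there are at most $t^{-\beta d}(\sum_{j\in\Z}t^{|j|})^d$ such points. The choice $t=\beta/(1+\beta)$ yields
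$$\tfrac54\le\tfrac58\,2^{n/d}\le(1+1/\beta)^\beta(1+2\beta).$$
The right side tends to $1$ as $\beta\to0$ and is at most $e(1+2\beta)$. Thus $\beta\gtrsim2^{n/d}$, that is, $D\gtrsim\sqrt d\,\Phi(n,d)$.
\end{proof}

\section{Proof of Theorem \ref{thm:every}}

In view of Proposition~\ref{prop:upper}, only the lower bound remains. We replace the ball in the proof of \eqref{eq:main} by an ellipsoid adapted to the embedding. Its volume is estimated by the Cauchy--Binet formula, as in the Dvoretzky--Rogers type bounds of \cite{PS91}.

\begin{lemma}\label{lem:ell}
Let $\dim(X)=d\le n$ and let $f:\cube n\to X$ be $D$-Lipschitz, where $D>0$. There is a centered ellipsoid $\mathscr E\supseteq DB_X$ which contains $f(x)-\E f$ for at least three quarters of all $x$ and has the following property. If $P:X\to\R^j$ is a linear surjection and $Z$ is the space with unit ball $PB_X$, then
\begin{equation}\label{eq:ell}
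\Big(\frac{\vol(P\mathscr E)}{\vol(PB_X)}\Big)^{1/j}\le\frac{3D\sqrt{nd}}{\vv(Z)}.
\end{equation}
\end{lemma}

\begin{proof}
Identify $X$ with $\R^d$ so that the standard basis is extremal, and set
$$\Sigma=\sum_{i=1}^n\E\big[\partial_if\otimes\partial_if\big]+\frac{nD^2}{4d}\sum_{i=1}^de_i\otimes e_i,\qquad\mathscr E=2\sqrt d\,\Sigma^{1/2}B_{\ell_2^d}.$$
The second sum and \eqref{eq:basis} ensure that $\mathscr E\supseteq D\sqrt nB_{\ell_2^d}\supseteq D[-1,1]^d\supseteq DB_X$. By the scalar Poincar\'e inequality, $\Sigma$ dominates the covariance matrix of $f$. Therefore $\E\|\Sigma^{-1/2}(f-\E f)\|_2^2\le d$, and $f-\E f\in\mathscr E$ with probability at least $\frac34$.

We can write $P\Sigma P^*=\sum_\alpha c_\alpha w_\alpha\otimes w_\alpha$ with $w_\alpha\in B_Z$, $c_\alpha\geq0$ and $\sum_\alpha c_\alpha=nD^2/2$. The Cauchy--Binet formula and \eqref{eq:basis} give
$$\det(P\Sigma P^*)=\sum_{|S|=j}\det\big((w_\alpha)_{\alpha\in S}\big)^2\prod_{\alpha\in S}c_\alpha\le\Big(\frac{j!\,\vol(B_Z)}{(2\vv(Z))^j}\Big)^2\frac{(nD^2/2)^j}{j!}.$$
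Moreover, $\vol(P\mathscr E)=(4d)^{j/2}\vol(B_{\ell_2^j})\det(P\Sigma P^*)^{1/2}$. Using $\vol(B_{\ell_2^j})\le(2\pi e/j)^{j/2}$ and $j!\le j^j$, we obtain \eqref{eq:ell} with the constant $\sqrt{\pi e}<3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
Let $f$ satisfy \eqref{eq:bilip} and put $s=r(n,d)/32$. With $m=n/d$ we have $d\le2^{m/4}$, so \eqref{eq:main} for $p=1$ gives $D\gtrsim\Phi(n,d)=2^mr(n,d)/(d\sqrt m)\gtrsim s$. The ellipsoid of Lemma~\ref{lem:ell} satisfies $\mathscr E+\frac s2B_X\subseteq(1+\frac s{2D})\mathscr E$. By Lemma~\ref{lem:code}, \eqref{eq:pack} and \eqref{eq:ell},
$$\frac58\,2^{n/d}\cdot\frac s2\le\Big(1+\frac s{2D}\Big)\Big(\frac{\vol(\mathscr E)}{\vol(B_X)}\Big)^{1/d}\lesssim\frac{D\sqrt{nd}}{\vv(X)}.$$
Thus $D\gtrsim\vv(X)\Phi(n,d)$.
\end{proof}

\section{Proof of Theorem \ref{thm:window}}

Throughout this section, $\ell=\log(2n)$.

\begin{proof}[Proof of the lower bound]
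Let $d=\dim(X)$ and let $f$ satisfy \eqref{eq:bilip}. Since $\Psi_n(X)\le\Phi(n,1)$, we may assume that $n$ exceeds a large universal constant. By Theorem~\ref{thm:every}, we may assume that $n<4d\log d$. Then $\Psi_n(X)\le\vv(X)2^{n/d}\le n^5$, so we may also assume that $D\le n^5$.

Let $\mathscr E$ and $\mathscr M$ be the ellipsoids of Lemma~\ref{lem:ell} and \eqref{eq:pisier}. Put $s=n/\ell^2$ and $\e=s/(2\ell)$. Since $V(s)\le(n+1)^s\le2^{n/\ell}$, Lemma~\ref{lem:code} shows that $\mathscr E$ has an $s$-separated subset of size at least $\frac342^{n-n/\ell}$. Consequently,
\begin{equation}\label{eq:entropy}
\cov(\mathscr E,\e\mathscr M)\geq\frac{\cov(\mathscr E,\frac s2B_X)}{\cov(\mathscr M,\ell B_X)}\geq\tfrac34\,2^{n-(1+C_0)n/\ell}>1.
\end{equation}

Give $X$ the Euclidean structure whose unit ball is $\mathscr M$. Let $P$ be the orthogonal projection onto the span of those semiaxes of $\mathscr E$ that have length at least $\e/2$. Its rank $j$ is positive by \eqref{eq:entropy}. We have $\mathscr E\subseteq P\mathscr E+\frac\e2\mathscr M$ and $\frac\e2P\mathscr M\subseteq P\mathscr E$, so \eqref{eq:pack} gives
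$$\cov(\mathscr E,\e\mathscr M)\le\cov\big(P\mathscr E,\tfrac\e2P\mathscr M\big)\le\Big(\frac6\e\Big)^j\frac{\vol(P\mathscr E)}{\vol(P\mathscr M)}.$$
Also, \eqref{eq:pisier} implies that $\vol(PB_X)\le2^{C_0n/\ell}\ell^j\vol(P\mathscr M)$. Let $Z$ be the space with unit ball $PB_X$. Combining these estimates with \eqref{eq:ell} and \eqref{eq:entropy}, we get
$$\tfrac34\,2^{n-(1+2C_0)n/\ell}\le\Big(\frac{6\ell}{\e}\cdot\frac{3Dn}{\vv(Z)}\Big)^j=\Big(\frac{36\,\ell^4D}{\vv(Z)}\Big)^j.$$
As $D\le n^5$ and $\vv(Z)\geq1$, this forces $j\gtrsim n/\ell$. Taking $j$-th roots now yields $\ell^4D\gtrsim\vv(Z)2^{n/j}\geq\vv(Z)\Phi(n,j)$.

Finally, lift an extremal basis of $Z$ to vectors in $B_X$ and let $Y$ be their span. The isomorphism $P|_Y$ maps $B_Y$ into $B_Z$ and the lifted basis to the original one. Hence $\vv(Y)\le\vv(Z)$, and $\ell^4D\gtrsim\Psi_n(X)$.
\end{proof}

For the upper bound, we must decide how many bits to store along each vector of an extremal basis. The following lemma does this. It is a weak form of the dual Bollob\'as--Thomason theorem of Liakopoulos \cite{Lia19}, and we include an entropy proof in the spirit of \cite{BB12}.

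\begin{lemma}\label{lem:weights}
Let $Y=(\R^k,\|\cdot\|_Y)$ be a normed space whose standard basis is extremal. There are $a_1,\ldots,a_k\geq2$ with $\prod_ia_i=(2e\vv(Y))^k$ such that every nonempty $R\subseteq\{1,\ldots,k\}$ satisfies
$$|R|!\,\vol(B_Y\cap\R^R)\le\prod_{i\in R}a_i.$$
\end{lemma}

\begin{proof}
The left side equals $I(R)=\int_{\R^R}e^{-\|y\|_Y}\,dy$, and $I(\{1,\ldots,k\})=(2\vv(Y))^k$ by \eqref{eq:basis}. Let $W$ be a random vector in $\R^k$ with density proportional to $e^{-\|w\|_Y}$. As $\E\|W\|_Y=k$, its differential entropy is $H(W)=k\ln(2e\vv(Y))$. Define $a_i$ by $\ln a_i=H(W_i\,|\,W_1,\ldots,W_{i-1})$. The chain rule gives the claimed product.

By the triangle inequality, $\int_{\R^R}e^{-\|w+y\|_Y}\,dy\geq e^{-\|w\|_Y}I(R)$ for every $w\in\R^k$. So the conditional density of $W_R$ given $W_{R^c}$ is at most $1/I(R)$. Since conditioning does not increase entropy, the chain rule yields
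$$\ln I(R)\le H(W_R\,|\,W_{R^c})\le\sum_{i\in R}\ln a_i.$$
In particular, $a_i\geq I(\{i\})=2$.
\end{proof}

We also need a standard sparse expander.

\begin{lemma}\label{lem:exp}
Let $J$ be a set with $1\le|J|\le n$ and let $\Delta=\lceil\ell\rceil$. There are sets $\Gamma(j)\subseteq J$, for $j\in J$, with $j\in\Gamma(j)$ and $|\Gamma(j)|\le\Delta+1$, such that the unions $\Gamma(S)=\bigcup_{j\in S}\Gamma(j)$ satisfy
$$\sum_{\emptyset\neq S\subseteq J}4^{-8|\Gamma(S)|}<1.$$
\end{lemma}

\begin{proof}
Let $\Gamma(j)$ consist of $j$ and $\Delta$ uniform samples from $J$, all samples being independent. For $|S|=t\geq1$, put $s=\lfloor\min\{\Delta t,|J|\}/8\rfloor$. The event $|\Gamma(S)|\le s$ is empty if $s=0$. Otherwise its probability is at most
$$\binom{|J|}{s}\Big(\frac s{|J|}\Big)^{\Delta t}\le e^s\Big(\frac s{|J|}\Big)^{\Delta t-s}\le\big(e^{1/8}8^{-7/8}\big)^{\Delta t}\le4^{-\Delta t}.$$
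Since $\sum_{t\geq1}n^t4^{-\Delta t}\le\frac13$, some outcome avoids all these events. For this outcome we have $4^{-8|\Gamma(S)|}\le4^{-\Delta|S|}+4^{-|J|}$, so the sum in question is at most $\frac13+\frac12$.
\end{proof}

The remaining argument is an averaging of Minkowski--Hlawka type over sparse random shifts, reminiscent of the low-density lattices of coding theory \cite{PZB18}.

\begin{proof}[Proof of the upper bound]
Let $Y\subseteq X$ have dimension $k$. We must show that $\cc_Y(\cube n)\lesssim\ell^3\vv(Y)\Phi(n,k)$, and by Proposition~\ref{prop:upper} we may assume that $n<4k\log k$. Put $\Lambda=2e\vv(Y)2^{n/k}$ and $b=\log\Lambda$. Then $b\lesssim\ell$ and $\Lambda\lesssim\ell\,\vv(Y)\Phi(n,k)$. It therefore suffices to find an embedding with distortion at most a constant multiple of $b\ell\Lambda$.

In the notation of Lemma~\ref{lem:weights}, let $J=\{i:a_i<\Lambda\}$ and $b_i=\lceil\log(\Lambda/a_i)\rceil$ for $i\in J$. Then
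$$b_i\le b,\qquad2^{b_i}a_i\le2\Lambda,\qquad\sum_{i\in J}b_i\geq\sum_{i=1}^k\log(\Lambda/a_i)=n.$$
It is enough to embed the cube of dimension $\sum_{i\in J}b_i$. We identify it with $\prod_{i\in J}\{0,\ldots,2^{b_i}-1\}$ through binary expansions. Take $\Gamma$ from Lemma~\ref{lem:exp} and independent uniform variables $\xi_{ij}\in[0,1)$. For $z\in\Z^J$, let $\theta_i(z)$ be the fractional part of $\sum_{j:\,i\in\Gamma(j)}\xi_{ij}z_j$. With $A=4^9eb\Lambda$, define
$$f(z)=A\sum_{i\in J}2^{-b_i}\big(z_i+\theta_i(z)\big)e_i.$$
On the cube, all coordinates of $f$ lie in $[0,A)$, and a change of $z_j$ affects only those in $\Gamma(j)$. So $f$ is $A(\Delta+1)$-Lipschitz. We show that it is noncontracting with positive probability.

Suppose that $f$ contracts a pair $z\neq z'$. Let $S$ be the support of $u=z-z'$ and let $R=\Gamma(S)\supseteq S$. The Hamming distance of the pair is at most $b|R|$, and $f(z)-f(z')$ is supported on $R$. Moreover, $\theta_i(z)-\theta_i(z')\in\{\theta_i(u),\theta_i(u)-1\}$. Hence, for some $\eta\in\{0,1\}^R$,
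\begin{equation}\label{eq:bad}
\big(u_i-\eta_i+\theta_i(u)\big)_{i\in R}\in K_R,\qquad\text{where}\quad K_R=\Big\{w\in\R^R:\ \Big\|A\sum_{i\in R}2^{-b_i}w_ie_i\Big\|_Y\le b|R|\Big\}.
\end{equation}

Fix $S$ and $\eta$. For every $u\in\Z^J$ with support $S$, the variables $\theta_i(u)$, $i\in R$, are independent and uniform. Thus the vector in \eqref{eq:bad} is uniform on $u-\eta+[0,1)^R$. These unit cubes are disjoint as $u$ varies, so the probabilities of \eqref{eq:bad} add up to at most
$$\vol(K_R)=\Big(\frac{b|R|}{A}\Big)^{|R|}\vol(B_Y\cap\R^R)\prod_{i\in R}2^{b_i}\le\Big(\frac{eb}{A}\Big)^{|R|}\prod_{i\in R}2^{b_i}a_i\le\Big(\frac{2eb\Lambda}{A}\Big)^{|R|}.$$
Summing over the $2^{|R|}$ choices of $\eta$ and then over $S$, we see that $f$ contracts some pair with probability at most $\sum_{S\neq\emptyset}4^{-8|\Gamma(S)|}<1$.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

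\noindent{\bf 1.} The constant $4$ in Theorem~\ref{thm:every} cannot be replaced by $\frac15$. For even $d$, let $X=\ell_1^{d/2}\oplus_1\ell_2^{d/2}$. The standard basis is extremal by Hadamard's inequality, and the integral of $e^{-\|w\|_X}$ factors. Hence $\vv(X)=\vv(\ell_2^{d/2})^{1/2}\asymp d^{1/4}$. On the other hand, for large $d$ and $n=\lceil\frac15d\log d\rceil$, the bound \eqref{eq:l1} gives
$$\cc_X\big(\cube n\big)\lesssim\Phi(n,d/2)\lesssim2^{n/d}\Phi(n,d)\lesssim d^{1/5}\Phi(n,d).$$

\medskip
\noindent{\bf 2.} Theorem~\ref{thm:main} solves the extremal problem for all parameters, but two questions about individual spaces remain open. We do not know whether the logarithmic factors in Theorem~\ref{thm:window} are needed. We also do not know whether its lower bound holds when $\dim(X)$ is much larger than $n$, with $\Psi_n(X)$ defined through subspaces of dimension at most $n$. The proof of the upper bound applies in that generality.

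\medskip
\noindent{\bf 3.} It was asked in \cite[Section~6]{Esk23} whether \eqref{eq:esk} extends to average distortion. With the usual definition, the left inequality in \eqref{eq:bilip} is relaxed to $\E\|f(x)-f(y)\|_X^p\geq\E\rho(x,y)^p$ for independent uniform $x,y$, and the answer is negative. By Khintchine's inequality, a constant multiple of $\sqrt n\sum_ix(i)$ maps the cube into $\R$ with average distortion $O(\sqrt n)$, whereas the right side of \eqref{eq:esk} equals $n$ for $X=\R$.

\end{document}
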